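\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cme}{\mathcal{M}_{(E)}}
\newcommand{\ps}{\psi_{\mathcal{S}}}
\newcommand{\po}{\overline{\omega}}
\newcommand{\bM}{\overline{M}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\title{Infinite Products of Random Matrices:\\
A Short Proof of the Bruneau--Joye--Merkli Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a random complex matrix which is a contraction for a given norm and
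fixes a given vector. Suppose that, with positive probability, $1$ is a simple
eigenvalue of $M$ and there is no other eigenvalue of modulus one. Bruneau, Joye
and Merkli proved that a product of independent copies of $M$ then splits into
an exponentially small part and a part whose Ces\`aro means converge almost
surely to a spectral projection of $\E[M]$.

We give a short and elementary proof under the same hypotheses. The decay comes
from the submultiplicativity of a quotient norm. The Ces\`aro limit comes from a
telescoping sum of orthogonal terms, and is obtained without the decay. No
pointwise ergodic theorem, large deviation bound or perturbation theory is used.
\end{abstract}

\section{Introduction}

This paper concerns products of independent, identically distributed matrices
which are contractions for one norm and share a fixed vector. Such products
describe Markov chains with random transition matrices and quantum systems under
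random repeated interactions. Their long time behaviour was determined by
Bruneau, Joye and Merkli \cite{BJM}. We give a simpler proof of the three main
results of that paper, which are Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}
below and carry the same numbers there.

The proof rests on two observations. First, after dividing out the fixed vector,
the expected norm of the product is submultiplicative, so it decays exponentially
as soon as it drops below $1$. Second, replacing the last factor of each product
by its mean produces orthogonal errors, so the time average of the products is
asymptotically invariant under the mean matrix.

\subsection{General results}

Fix a norm $\tn{\cdot}$ on $\C^d$ and a vector $\ps$ with $\|\ps\|=1$, where
$\|\cdot\|$ is the Euclidean norm. The same symbols denote the corresponding
operator norms. We take $d\ge2$, the case $d=1$ being trivial. Inner products are
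linear on the right, and $\kb{\phi}{\chi}$ is the map
$x\mapsto\langle\chi,x\rangle\phi$. The set of matrices
\[
\cK=\{A:\ \tn{A}\le1,\ A\ps=\ps\}
\]
is compact, convex and closed under products. For $A\in\cK$, let $\Pi_A$ be the
spectral projection of $A$ for the eigenvalue $1$. Let $\cme$ consist of those
$A\in\cK$ for which this eigenvalue is simple and is the only one of modulus one.

Following \cite{BJM}, a \emph{random reduced dynamics operator} (RRDO) is a
measurable map $M$ from a probability space $(\Omega,\mathcal F,\p)$ to $\cK$. We
give the sequences $\po=(\omega_1,\omega_2,\dots)$ the product measure $\PP$, and
write
\[
M_j=M(\omega_j),\qquad \Psi_n=M_1\cdots M_n,\qquad \bM=\E[M]\in\cK .
\]
Define further
\[
\psi(\omega)=\Pi_{M(\omega)}^*\ps,\qquad P(\omega)=\kb{\ps}{\psi(\omega)},\qquad
Q=\one-P,\qquad M_Q=QMQ .
\]
The product then splits as (see Lemma \ref{lem:dec})
\begin{equation}\label{split}
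\Psi_n=\kb{\ps}{\theta_n}+M_Q(\omega_1)\cdots M_Q(\omega_n),\qquad
\theta_n:=M_n^*\cdots M_2^*\,\psi(\omega_1).
\end{equation}
All the theorems have the same hypothesis:
\begin{equation}\label{H}\tag{H}
M\text{ is an RRDO and }\p(M\in\cme)>0 .
\end{equation}

\begin{thm}[Decaying process]\label{thm1}
Under \eqref{H} there are constants $C,\alpha>0$ and an almost surely finite
random integer $n_0$ such that
\[
\|M_Q(\omega_1)\cdots M_Q(\omega_n)\|\le C\e^{-\alpha n}
\qquad\text{whenever } n\ge n_0(\po).
\]
One can take $\E[\e^{\alpha n_0}]<\infty$.
\end{thm}

\begin{thm}[Fluctuating process]\label{thm2}
Under \eqref{H}, the mean $\bM$ lies in $\cme$, and
$\frac1N\sum_{n=1}^N\theta_n$ converges almost surely to the vector
\begin{equation}\label{theta}
\theta:=\Pi_{\bM}^*\,\ps=\Pi_{\bM}^*\,\E[\psi]
=\big(\one-\E[M_Q]^*\big)^{-1}\E[\psi].
\end{equation}
\end{thm}

\begin{thm}[Ergodic theorem]\label{thm3}
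Under \eqref{H}, almost surely,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\Psi_n=\Pi_{\bM}=\kb{\ps}{\theta}.
\]
\end{thm}

\noindent\emph{Remarks.} 1. As in \cite{BJM}, the norm is arbitrary, and neither
positivity nor invertibility is assumed.

2. Our proof of the two Ces\`aro limits and of \eqref{theta} uses only that $1$
is a simple eigenvalue of $\bM$. This weaker condition is also necessary for a
limit of rank one; see the end of Section \ref{sec:cesaro}.

3. In \cite[Section 4]{BJM}, the ergodic theorem for repeated interaction systems
is deduced from Theorem \ref{thm3} by an operator algebraic reduction. That
deduction is unaffected, and we do not repeat it.

\subsection{Reverse products and random Markov chains}

The estimate behind Theorem \ref{thm1} also gives the results of \cite{BJM} on
the products $\Phi_n=M_n\cdots M_1$. Let $s_1\ge s_2\ge\cdots$ denote singular
values.

\begin{thm}\label{thm4}
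Under \eqref{H} there are $\alpha>0$ and a random vector $\eta_\infty$ with
$\E[\eta_\infty]=\theta$ such that, almost surely,
\[
\Phi_n=\kb{\ps}{\eta_\infty}+O_{\po}(\e^{-\alpha n}).
\]
Moreover $\frac1n\log s_1(\Phi_n)\to0$ and
$\limsup\frac1n\log s_2(\Phi_n)\le-\alpha$ almost surely, so the top Lyapunov
exponent is zero and simple.
\end{thm}

Stochastic matrices belong to $\cK$ for the maximum norm and
$\ps=d^{-1/2}(1,\dots,1)^T$. By the Perron--Frobenius theorem, those without zero
entries belong to $\cme$. Theorem \ref{thm4} therefore contains the theorem on
random Markov chains, \cite[Theorem 1.4]{BJM}.

\subsection{Related works}

\emph{The original proof.} In \cite{BJM}, one first finds a matrix of $\cme$ in
the support of the law of $M$. Products of nearby matrices are estimated using
the continuity of the Riesz projection and a perturbative expansion. Such
stretches are then counted with Hoeffding's inequality and the Borel--Cantelli
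lemma, which gives Theorem \ref{thm1}. For Theorem \ref{thm2}, the vector
$\theta_n$ is expanded in a series, Birkhoff's theorem is applied to each term,
and the limits are exchanged by means of an exponential moment of $n_0$. It is
also noted there that Theorem \ref{thm3} follows from Theorem \ref{thm1} and the
random ergodic theorem of Beck and Schwartz \cite{BS}. We keep from \cite{BJM}
the choice of a matrix in the support and the algebra of Lemma \ref{lem:dec}, and
we prove both here. None of the other steps is needed.

\emph{Contraction coefficients.} Our quotient norm is Dobrushin's ergodicity
coefficient \cite{Do}, written for a general norm; see \cite{NS,GQ,OLMA} for such
versions and their use on deterministic products. Taking expectations of
submultiplicative Lipschitz constants is a standard device for iterated random
maps \cite{DF}, and products of independent stochastic matrices are treated in
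\cite{TJ}. The work closest to our proof of Theorem \ref{thm1} is Pathirana's
\cite{Pa}. For quantum channels, it derives exponential loss of memory, almost
surely and (under independence) in expectation, from the negativity of the
Lyapunov exponent of the trace norm coefficient. In the independent case we
bypass this exponent and argue directly from \eqref{H}.

\emph{Ces\`aro limits.} Theorem \ref{thm3} is applied to quantum channels in
\cite{NP}. Ergodic theorems for correlated sequences of completely positive maps
are proved in \cite{MS,BJP,ES}. They allow more general randomness, but rely on
an order structure which an RRDO need not have. Our Lemma \ref{lem:avg} is
Breiman's martingale argument for Markov chains \cite{Br}, applied to linear
functions of the chain $(\Psi_n)$. The passage through square indices in its
proof is Rajchman's, see \cite[Theorem 5.1.2]{Ch}.

The tools are thus classical. Our contribution is to show that they give the
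theorems of \cite{BJM}, in full generality, in a few steps. No result of the
works above is used in the proofs.

\subsection{Organization of this paper}

Section \ref{sec:det} contains two lemmas of linear algebra. In Section
\ref{sec:random} we prove Theorems \ref{thm1}--\ref{thm3}, and then Theorem
\ref{thm4}.

\section{Deterministic results}\label{sec:det}

\subsection{Decomposition of the product}

A matrix $A\in\cK$ has bounded powers. Its eigenvalues therefore have modulus at
most one, and those of modulus one have trivial Jordan blocks. The Jordan form
gives
\begin{equation}\label{jordan}
\Pi_A=\lim_{N\to\infty}\frac1N\sum_{n=1}^NA^n\in\cK,\qquad \Pi_AA=\Pi_A .
\end{equation}
In particular $\Pi_A$ is a bounded Borel function of $A$, so $\psi$, $Q$ and
$M_Q$ are bounded random variables.

\begin{lem}\label{lem:dec}
We have $\langle\psi,\ps\rangle=1$, $Q\ps=0$ and $M_Q=M-P$. Moreover,
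\begin{equation}\label{dec}
\theta_n=\Psi_n^*\,\psi(\omega_1),\qquad
M_Q(\omega_1)\cdots M_Q(\omega_n)=Q(\omega_1)\Psi_n ,
\end{equation}
and \eqref{split} holds.
\end{lem}

\begin{proof}
By \eqref{jordan}, $\langle\psi,\ps\rangle=1$ and $M^*\psi=\psi$. This gives
$Q\ps=0$, the formula for $\theta_n$, and $P^2=PM=MP=P$. Hence $M_Q=QM=M-P$,
which settles $n=1$. Since $Q(\omega_1)\Psi_n$ annihilates $\ps$, we have
$Q(\omega_1)\Psi_nP(\omega_{n+1})=0$. Thus
$Q(\omega_1)\Psi_nM_Q(\omega_{n+1})=Q(\omega_1)\Psi_{n+1}$, and \eqref{dec}
follows by induction. Finally, \eqref{split} is the identity
$\Psi_n=P(\omega_1)\Psi_n+Q(\omega_1)\Psi_n$.
\end{proof}

\subsection{The quotient norm}

Give $\C^d/\C\ps$ the norm $[x]=\min_{c\in\C}\tn{x+c\ps}$. A matrix $A$ with
$A\ps\in\C\ps$ induces an operator $\widehat A$ on this space. Let $\tau(A)$ be
the operator norm of $\widehat A$. Then $\tau$ is a seminorm, hence convex and
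continuous, and
\begin{equation}\label{sub}
\tau(AB)\le\tau(A)\tau(B),\qquad \tau\le1\ \text{ on }\cK .
\end{equation}
If $A\ps=\ps$, then $A$ is block triangular in any basis starting with $\ps$, so
\begin{equation}\label{det}
\det(z-A)=(z-1)\det(z-\widehat A\,).
\end{equation}

\begin{lem}\label{lem:tau}
Let $A\in\cK$.
\begin{itemize}
\item[\rm(a)] $A\in\cme$ if and only if $\tau(A^L)<1$ for some $L\ge1$.
\item[\rm(b)] If $B\ps=0$, then $\tn{BA}\le\tn{B}\,\tau(A)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{det}, $A\in\cme$ exactly when the spectral radius of $\widehat A$
is less than $1$. This radius equals $\inf_L\tau(A^L)^{1/L}$.

(b) Since $BAx=B(Ax+c\ps)$ for every $c$, we have
$\tn{BAx}\le\tn{B}\,[Ax]\le\tn{B}\,\tau(A)\,\tn{x}$.
\end{proof}

\section{Proofs of the theorems}\label{sec:random}

\subsection{The decay estimate}

\begin{prop}\label{prop:decay}
Under \eqref{H}, we have $\bM\in\cme$, and there is $\alpha>0$ with
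\begin{equation}\label{sum}
\sum_{n\ge1}\e^{2\alpha n}\,\E[\tau(\Psi_n)]<\infty .
\end{equation}
\end{prop}

\begin{proof}
The support of the law of $M$ has full measure, so it contains some $A\in\cme$.
Choose $L$ with $\tau(A^L)<1$. By continuity, $\tau(\Psi_L)<1$ when
$M_1,\dots,M_L$ all lie in a small enough neighbourhood $U$ of $A$. This happens
with probability $\p(M\in U)^L>0$. Since $\tau(\Psi_L)\le1$ always, we get
\[
q:=\E[\tau(\Psi_L)]<1 .
\]
By independence and convexity, $\tau(\bM^L)=\tau(\E[\Psi_L])\le q$, so
$\bM\in\cme$ by Lemma \ref{lem:tau}(a). Cutting $\Psi_n$ into independent blocks
of length $L$ and using \eqref{sub} gives
$\E[\tau(\Psi_n)]\le q^{\lfloor n/L\rfloor}$. Hence \eqref{sum} holds for any
$\alpha>0$ with $q\,\e^{2\alpha L}<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

By \eqref{sum}, $Z=1+\sum_{n\ge1}\e^{2\alpha n}\tau(\Psi_n)$ is integrable, and
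so almost surely finite. Since $Q$ is bounded and annihilates $\ps$, Lemma
\ref{lem:tau}(b) and the equivalence of norms give a deterministic $C$ with
\[
\|M_Q(\omega_1)\cdots M_Q(\omega_n)\|=\|Q(\omega_1)\Psi_n\|
\le C\,\tau(\Psi_n)\le CZ\,\e^{-2\alpha n}.
\]
The right side is at most $C\e^{-\alpha n}$ for
$n\ge n_0:=\lceil\alpha^{-1}\log Z\rceil$, and
$\e^{\alpha n_0}\le\e^{\alpha}Z$ is integrable. \qed

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec:cesaro}

Put $X_N=\frac1N\sum_{n=1}^N\Psi_n$. The next lemma does not require \eqref{H}.

\begin{lem}\label{lem:avg}
For every RRDO, $X_N(\one-\bM)\to0$ almost surely.
\end{lem}

\begin{proof}
Let $D_n=\Psi_{n+1}-\Psi_n\bM=\Psi_n(M_{n+1}-\bM)$ and $S_N=D_1+\dots+D_N$. Then
\begin{equation}\label{tel}
X_N(\one-\bM)=\frac{S_N+\Psi_1-\Psi_{N+1}}{N},
\end{equation}
so it suffices to prove that $S_N/N\to0$. As $\cK$ is bounded, the
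Hilbert--Schmidt norms $\|D_n\|_2$ are at most some constant $b$. For $m<n$, the
matrix $D_m^*\Psi_n$ is independent of the centred matrix $M_{n+1}-\bM$, so
$\E[D_m^*D_n]=0$. Therefore $\E\|S_N\|_2^2\le b^2N$, and
\[
\E\sum_{k\ge1}\big\|S_{k^2}/k^2\big\|_2^2\le b^2\sum_{k\ge1}k^{-2}<\infty .
\]
Thus $S_{k^2}/k^2\to0$ almost surely. For $k^2\le N<(k+1)^2$ we have
$\|S_N-S_{k^2}\|_2\le2kb$, and the claim follows.
\end{proof}

We now prove the two theorems. By Proposition \ref{prop:decay}, $\bM\in\cme$.
From here on we use only that its eigenvalue $1$ is simple. The projection
$\Pi=\Pi_{\bM}$ then has range $\C\ps$, so $\Pi=\kb{\ps}{\theta}$ with
$\theta=\Pi^*\ps$. Consider
\[
G=\one-\E[M_Q]=\one-\bM+\kb{\ps}{\E[\psi]} .
\]
This matrix fixes $\ps$ and induces the same operator on the quotient as
$\one-\bM$. By \eqref{det}, applied to $\bM$ and to $G$, that operator is
invertible and so is $G$. Both $\Pi$ and $X_N$ fix $\ps$, and $\Pi\bM=\Pi$. Hence
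\begin{equation}\label{key}
\Pi\,G=\kb{\ps}{\E[\psi]},\qquad (X_N-\Pi)\,G=X_N(\one-\bM).
\end{equation}
The second identity and Lemma \ref{lem:avg} show that $X_N\to\Pi$ almost surely.
This is Theorem \ref{thm3}.

The first identity says that $G^*\theta=\E[\psi]$. Also,
$\Pi^*\psi(\omega)=\langle\ps,\psi(\omega)\rangle\,\theta=\theta$ for every
$\omega$, so $\Pi^*\E[\psi]=\theta$. This proves \eqref{theta}. Finally, by
\eqref{dec},
\[
\frac1N\sum_{n=1}^N\theta_n=X_N^*\,\psi(\omega_1)\ \longrightarrow\
\Pi^*\psi(\omega_1)=\theta\qquad\text{almost surely},
\]
which completes the proof of Theorem \ref{thm2}. \qed

\medskip
\noindent\emph{Remarks.} 1. Equations \eqref{tel} and \eqref{key} also give the
rate $\E\|X_N-\Pi\|^2=O(1/N)$.

2. Suppose that $X_N$ converges almost surely to a matrix $X$ of rank one. Since
$X\ps=\ps$, its range is $\C\ps$. By \eqref{jordan} and dominated convergence,
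$\Pi_{\bM}=\E[X]$ has this range too. So the simplicity of the eigenvalue $1$ of
$\bM$ is necessary as well as sufficient for such a limit.

3. This simplicity holds as soon as $1$ is a simple eigenvalue of $M$ with
positive probability, whatever else lies on the unit circle. Indeed, for
$A\in\cK$, the eigenvalue $1$ is simple if and only if
$\frac12(\one+A)\in\cme$, and Proposition \ref{prop:decay} applies to the RRDO
$\frac12(\one+M)$. For quantum channels, the ergodic theorem is stated under this
weaker hypothesis in \cite[Theorem 5.2]{NP}.

\subsection{Reverse products and Lyapunov exponents}

\begin{proof}[Proof of Theorem \ref{thm4}]
The matrices $\Phi_n$ and $\Psi_n$ have the same law. By \eqref{sum},
$\sum_n\e^{\alpha n}\tau(\Phi_n)$ is therefore almost surely finite. For $m>n$,
Lemma \ref{lem:tau}(b) with $B=M_m\cdots M_{n+1}-\one$ gives
\[
\tn{\Phi_m-\Phi_n}\le2\,\tau(\Phi_n)=O_{\po}(\e^{-\alpha n}).
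\]
So $\Phi_n$ converges at this rate to some $\Phi_\infty$. By continuity
$\tau(\Phi_\infty)=0$, which means that $\Phi_\infty=\kb{\ps}{\eta_\infty}$ for
some $\eta_\infty$. Since $\bM\in\cme$, dominated convergence gives
$\E[\Phi_\infty]=\lim_n\bM^n=\kb{\ps}{\theta}$, that is,
$\E[\eta_\infty]=\theta$. Lastly, $s_1(\Phi_n)$ is bounded and at least $1$
because $\Phi_n\in\cK$, while $s_2(\Phi_n)\le\|\Phi_n-\Phi_\infty\|$ because
$\Phi_\infty$ has rank one.
\end{proof}

\end{document}
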